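\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\lm}{in}

\begin{document}

\title[Identifiability under overfitting and contamination]{Gaussian Mixture Identifiability\\ under overfitting and contamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
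We determine how much misspecification moment identifiability of Gaussian mixtures can withstand. Let $d\ge 6$ be even, and take a general mixture on $\R^n$ whose rank is at most a fraction $1-\varepsilon$ of the parameter counting bound $\Theta(n^{d-2})$. Contaminate it with $t\le cn^{d-4}$ arbitrary Gaussians, alter any $cn^{d-2}$ of the moments of degree at most $d$, and fit the result with $t$ surplus components. We prove that every fit still contains all but $\Oh(t)$ of the true components exactly, and that the exceptional mixtures have codimension at least $cn^2$. All these orders of magnitude are optimal. The same proof shows that every Waring decomposition of a general form of rank $m$ into $m+t$ powers contains $m-\Oh(t)$ of the original ones, again in a range of optimal order.
\end{abstract}

\maketitle

\section{Introduction}

The method of moments, which goes back to Pearson \cite{Pearson}, estimates a Gaussian mixture
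\[
P=\lambda_1\mathcal N(\mu_1,\Sigma_1)+\ldots+\lambda_m\mathcal N(\mu_m,\Sigma_m)
\]
by searching for a mixture whose moments of degree at most $d$ are those of the data. We call $m$ the \emph{rank} of $P$. On $\R^n$ there are about $n^d/d!$ such moments, so in high dimension $d$ has to be a small constant. Each component has about $n^2/2$ parameters, and hence the moments cannot determine $P$ unless $m=\Oh(n^{d-2})$. Blomenhofer \cite{B23} proved that for $d=6$ this count is asymptotically the only obstruction: a general mixture of rank $m=\Theta(n^4)$ is the only mixture of rank $m$ with its moments.

Theorems of this kind presuppose a correctly specified model. The rank is known, the data contain nothing but the general mixture, and every moment is right. A user of the method usually has only an upper bound for the rank, and the data may include further sources which are in no sense general. Generic identifiability in rank $m+t$ does not help here, since a mixture of rank $m$ is a very special mixture of rank $m+t$.

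In fact uniqueness fails as soon as there are a few spare components. By Gauss--Hermite quadrature, any Gaussian has the same moments up to degree $d$ as a mixture of $\lfloor d/2\rfloor+1$ others. This substitution affects only one component, though. What matters is whether a few spare components can also displace all the others.

\begin{question}\label{q:main}
A general Gaussian mixture of rank $m$ on $\R^n$ is contaminated with $t$ arbitrary Gaussians, and the moments of degree at most $d$ are matched by a mixture of rank $m+t$. For which $m$ and $t$ must the latter contain most of the true components?
\end{question}

\subsection{Overview of contributions}
We answer Question~\ref{q:main} up to a constant factor in $t$, for every even $d\ge6$ and all $m$ up to a fraction $1-\varepsilon$ of the parameter count. The threshold is
\[
t=\Theta(n^{d-4}).
\]
Theorem~\ref{thm:gauss} says that for $t\le cn^{d-4}$ and large $n$ the following hold.
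\begin{enumerate}
\item Every matching mixture contains at least $m-Ct$ of the true components, with their exact means, covariances and relative weights. The contamination may depend on the true mixture and may have any mass less than one.
\item This remains true if any $cn^{d-2}$ of the moments, in unknown positions, fail to match. In particular, for $t=0$ that many corrupted moments can be corrected without any loss.
\item The mixtures for which this fails lie in a subvariety of codimension at least $cn^2$. Thus the conclusion also holds for the general member of every submodel of smaller codimension.
\end{enumerate}
In Section~\ref{sec:sharp} we show that none of these orders can be improved. In particular, $\Oh(n^{d-4})$ contaminating Gaussians suffice to displace every component of every mixture. In degree $6$, where $\Theta(n^4)$ components are identifiable, the method therefore tolerates $\Theta(n^2)$ foreign components and $\Theta(n^4)$ wrong moments.

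These statements follow from Theorem~\ref{thm:main}, which allows an unknown background from an arbitrary algebraic family, Gaussian or not. It applies to exponentials of polynomials of any fixed degree $k$, a class proposed for study in \cite{B23}. Gaussians are the case $k=2$. The case $k=1$ gives a stable form of generic identifiability for Waring decompositions in all degrees $d\ge3$, see Corollary~\ref{cor:waring}.

\subsubsection{Techniques}
Differentiating an identity between two decompositions shows that their tangent spaces have the same span. This classical use of Terracini's lemma, see for instance \cite{CO}, is also our starting point. In our situation the two spans agree only up to an error, which can be much larger than a single tangent space. The usual arguments about contact loci are then unavailable.

We proceed in three steps. First, a sum of tangent vectors at $r$ general points depends on a number of parameters proportional to $rn^2$, until that number reaches order $n^{d-2}$ (Proposition~\ref{prop:sums}). The proof uses Nenashev's theorem \cite{Nen} and a splitting of the variables in the spirit of \cite{B23}. It confines the problem to a small part of the mixture. Second, on that part we compare second derivatives. Macaulay's bound and a linearity test then match the components of the two decompositions in pairs. Third, the tangent spaces of such pairs span too much, unless the two members of some pair coincide. The last two steps make up Proposition~\ref{prop:compare}.

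\subsection{Related work}
Moment varieties of Gaussian mixtures were introduced by Am\'endola, Faug\`ere and Sturmfels \cite{AFS} and studied further in \cite{ARS}. Ge, Huang and Kakade \cite{GHK} gave an algorithm for rank $\Oh(\sqrt n)$ from moments of degree at most $6$. The identifiability theorem of \cite{B23} rests on a result of Massarenti and Mella \cite{MM}, which deduces identifiability from nondefectivity. Blomenhofer and Casarotti \cite{BC23,BC25} extended this approach to other degrees, to all invariant varieties in irreducible representations, and to joins. Their criterion was recently applied to mixtures of independent component models \cite{SUR}. These results concern general points of a correctly specified model. Our proof does not use \cite{MM}. We use all moments up to degree $d$, whereas \cite{B23} needs only those of degrees $4$ and $6$.

Overfitted mixtures have been studied extensively in statistics, see \cite{HK,WY}, using moments whose degree grows with the number of components. Robust learning algorithms such as \cite{Bakshi} allow an arbitrary contamination of small mass, for constant rank. We keep the degree fixed and let the rank approach the parameter count.

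For forms, uniqueness of the shortest decomposition in subgeneric rank was settled by Chiantini, Ottaviani and Vannieuwenhoven \cite{COV}. The closest earlier results on longer decompositions known to us are due to Lovitz and Petrov \cite{LP}. They hold under explicit conditions of Kruskal type, which restrict the rank to values far below the generic one. Ballico \cite{Bal} constructs irredundant tensor decompositions with one surplus term.

\section{Preliminaries}

\paragraph{Notation}
Fix integers $k\ge1$ and $d\ge3k$, and put
\[
D=\binom{n+k}{k},\qquad N=\binom{n+d}{d},\qquad h=k\lfloor d/k\rfloor-k.
\]
Thus $2k\le h\le d-k$, and $h=d-k$ if $k$ divides $d$. Throughout, $n$ is sufficiently large in terms of all fixed constants. Constants may depend on $k$ and $d$. A statement involving a small constant $c$ asserts the existence of its own $c$, and stays true if $c$ is decreased.

Let $X=(X_1,\ldots,X_n)$. We write $\F_j$ for the forms of degree $j$ in $X$ and $\F_{\le j}$ for the polynomials of degree at most $j$. The truncated ring $R^{(e)}=\C[X]/(X)^{e+1}$ is identified with $\F_{\le e}$ as a vector space. We abbreviate $R=R^{(d)}$ and $U=\F_{\le k}$, so that $\dim R=N$ and $\dim U=D$. A product of subspaces means the span of all products. For a set $I$ of indices, $x_I$ is the tuple $(x_i)_{i\in I}$.

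\subsection{Gaussian moments and exponentials}
The moments of degree at most $d$ of a random vector $Y\sim P$ are recorded by
\[
\mathcal M(P)=\sum_{|\alpha|\le d}\E[Y^\alpha]\frac{X^\alpha}{\alpha!}\in R.
\]
This is linear in $P$, and $\mathcal M(\mathcal N(\mu,\Sigma))=\exp(\mu^TX+\frac12X^T\Sigma X)$.

\begin{defi}
Let $\G=\{\lambda\exp(u)\mid \lambda\in\C^\times,\ u\in U,\ u(0)=0\}\subseteq R$. The \emph{lower parameters} of $\lambda\exp(u)$ are $\lambda$ and the coefficients of $u$ in degrees less than $k$.
\end{defi}

The set $\G$ is a commutative algebraic group of dimension $D$, with tangent space $xU$ at $x$. An element has $o(D)$ lower parameters. For $k\le e\le d$, truncation identifies $\G$ with its image in $R^{(e)}$. For $k=2$, the moments of a mixture of rank $m$ are a sum of $m$ elements of $\G$.

\subsection{Nenashev's theorem}
We need the following case of \cite[Theorem 1]{Nen}.

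\begin{theorem}[Nenashev]\label{thm:nen}
Let $S_j$ be the space of complex forms of degree $j$ in a given number of variables, let $e>k$, and let $\ell_1,\ldots,\ell_r$ be general linear forms. The sum $\sum_i\ell_i^{e-k}S_k$ is direct if $r\le\frac{\dim S_e}{\dim S_k}-\dim S_k$. It equals $S_e$ if $r\ge\frac{\dim S_e}{\dim S_k}+\dim S_k$.
\end{theorem}

\begin{lemma}\label{lem:nondef}
Let $k<e\le d$ and $1\le\nu\le n$.
\begin{enumerate}
\item Let $x_1,\ldots,x_r$ be general among the elements of $\G$ which involve only $\nu$ given variables. If $r\le\binom{\nu+e}{e}/\binom{\nu+k}{k}-\binom{\nu+k}{k}$, then $\sum_ix_iU$ is a direct sum in $R^{(e)}$.
\item If $r\ge\binom{n+e}{e}/D+D$, then $\sum_ix_iU=R^{(e)}$ for general $x_1,\ldots,x_r\in\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By semicontinuity we may take $x_i=\exp(\ell_i)$ with $\ell_i$ linear. Let $X_0$ be a new variable. Sending $f$ to the degree-$e$ part of $\exp(X_0)f$ identifies $R^{(e)}$ with the forms of degree $e$ in $X_0,\ldots,X_n$. It carries $\exp(\ell)U$ to $(X_0+\ell)^{e-k}S_k$. So Theorem~\ref{thm:nen} gives (2), and (1) for $\nu=n$.

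For $\nu<n$, suppose that $\sum x_iu_i=0$, and take the coefficient of a monomial of degree $a\le k$ in the remaining variables. This is a relation $\sum x_iu_i'=0$ in $R^{(e-a)}$, in the $\nu$ given variables, with $\deg u_i'\le k-a$. Multiplying by the $a$-th power of one of these variables gives a relation in $R^{(e)}$. Hence all $u_i'$ vanish.
\end{proof}

\subsection{Products of spaces of forms}
Fix a monomial order which refines the degree. The set $\lm(A)$ of leading monomials of a space $A$ of polynomials has $\dim A$ elements. A monomial of degree at most $d$ has at most $d!$ ordered factorizations into monomials of prescribed degrees. Therefore
\begin{equation}\label{eq:product}
\dim(A_0A_1\cdots A_r)\ge\frac1{d!}\prod_{i=0}^r\dim A_i
\end{equation}
for spaces $A_i\subseteq\F_{j_i}$ with $\sum j_i\le d$.

We also use Macaulay's theorem \cite[Theorem 4.2.10]{BH} in the following form. If $A\subseteq\F_k$ has codimension at most $\binom{\nu+k-1}{k}$, then $A\F_k\subseteq\F_{2k}$ has codimension at most $\binom{\nu+2k-1}{2k}$. Apply this to $A=B\cap\F_k$, for a subspace $B\subseteq U$ of dimension $\beta D$, with the least admissible $\nu$. Uniformly in $B$, we get
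\begin{equation}\label{eq:macaulay}
\dim\bigl((B\cap\F_k)\F_k\bigr)\ge\bigl(2\beta-\beta^2-o(1)\bigr)\dim\F_{2k}.
\end{equation}

\subsection{Generic points and derivations}
Let $\Omega$ be an algebraically closed field of finite transcendence degree over $\C$. In statements about points of $\G(\Omega)$, scalars are extended to $\Omega$ and dimensions of vector spaces are taken over $\Omega$. All subfields $K\subseteq\Omega$ contain $\C$.

For a tuple $w$, let $\td(w/K)$ be the transcendence degree over $K$ of its coefficients, and let $\td(w)=\td(w/\C)$. Derivations of $\Omega$ act on polynomials coefficientwise. We use three standard facts.
\begin{itemize}
\item The vectors $\partial w$, where $\partial$ runs through the $K$-derivations of $\Omega$, form a vector space of dimension $\td(w/K)$.
\item A $K$-derivation preserves every subspace defined over $K$.
\item For $x\in\G(\Omega)$ we have $\partial x=xu$ with $u\in U$. If $\partial$ kills the lower parameters of $x$, then $u\in\F_k$.
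\end{itemize}
The next two lemmas say that points with many free parameters have tangent spaces in good position relative to any small fixed subspace.

\begin{lemma}\label{lem:one}
There is $\gamma>0$ with the following property. Let $e\le d$ be a multiple of $k$, and let $1\le j\le e/k$. Let $x\in\G(\Omega)$ satisfy $\td(x/K)\ge D/4$, and let $L\subseteq R^{(e)}$ be a subspace defined over $K$. If $A\subseteq\F_{\le jk}$ is a subspace with $xA\subseteq L$, then
\[
\dim L\ge\gamma n^{e-jk}\dim A.
\]
In particular, $xU\cap L=0$ if $\dim L<\gamma n^{e-k}$.
\end{lemma}

\begin{proof}
Adjoin the lower parameters of $x$ to $K$. The forms $x^{-1}\partial x$, for $K$-derivations $\partial$, then fill a subspace of $\F_k$ of dimension at least $D/5$. Put $r=e/k-j$. For $a\in A$ and $\partial_ix=xu_i$, the space $L$ contains
\[
\partial_1\cdots\partial_r(xa)=x\bigl(au_1\cdots u_r+\text{terms of degree at most }\deg a+(r-1)k\bigr).
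\]
So $\lm(x^{-1}L)$ contains all products $\lm(a)\lm(u_1)\cdots\lm(u_r)$. There are at least $(D/5)^r\dim A/d!$ of them.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $k$ divides $d$. There is $c>0$ with the following property. Let $x,y\in\G(\Omega)$ be non-proportional, with $\td(x/K)\ge D/2$ and $\td(y/K)\ge D/2$. Let $L\subseteq R$ be a subspace defined over $K$ with $\dim L\le cn^{d-k}$. Then
\[
\dim(L+xU+yU)\ge\dim L+1.9\,D.
\]
\end{lemma}

No independence between $x$ and $y$ is assumed.

\begin{proof}
Adjoin the lower parameters of $x$ and $y$ to $K$. Both transcendence degrees remain at least $0.45D$. It suffices to prove that
\[
H=\{(a,a')\in\F_k^2\mid xa+ya'\in L\}
\]
has dimension less than $D/20$. Suppose not. By Lemma~\ref{lem:one}, both projections $H\to\F_k$ are injective.

Put $r=d/k-1\ge2$ and $Q_j=x\F_{\le jk}+y\F_{\le jk}$. For $K$-derivations $\partial_i$, write $\partial_ix=xu_i$ and $\partial_iy=yu_i'$. Differentiating $j\le r$ times gives, for $(a,a')\in H$,
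\begin{equation}\label{eq:levels}
xau_1\cdots u_j+ya'u_1'\cdots u_j'\in L+Q_j.
\end{equation}
Note that $\dim Q_r=\Oh(n^{d-k})$ and $D^r=\Theta(n^{d-k})$. Let $g=y/x$ and $\rho=\td(g/K)$. Since $\partial_ig=g(u_i'-u_i)$, the differences $u_i'-u_i$ fill a space of dimension $\rho$.

\emph{Case 1: $\rho\ge D/10$.} Multiply \eqref{eq:levels} for $j=r-1$ by $u_r$, and subtract it from \eqref{eq:levels} for $j=r$. This yields
\[
ya'u_1'\cdots u_{r-1}'(u_r'-u_r)\in L+u_rL+Q_r.
\]
Let $\partial_r$ run through $\rho$ derivations with independent differences, and let $(a,a')$ and $\partial_1,\ldots,\partial_{r-1}$ be arbitrary. By \eqref{eq:product},
\[
\frac{\rho}{d!}\cdot\frac D{20}\Bigl(\frac D4\Bigr)^{r-1}\le(\rho+1)cn^{d-k}+\Oh(n^{d-k}).
\]
This is false for small $c$ and large $n$.

\emph{Case 2: $\rho<D/10$.} Adjoin the coefficients of $g$ to $K$. Then $\td(x/K)\ge D/4$, and $u_i'=u_i$ for all $K$-derivations. After rescaling $y$, we have $g(0)=1$. The left side of \eqref{eq:levels} for $j=r$ is now $x(a+a')u_1\cdots u_r$, because terms of degree greater than $d$ vanish. By \eqref{eq:product}, the map $(a,a')\mapsto a+a'$ has rank $\Oh(1)$ on $H$. Hence $A=\{a\mid(a,-a)\in H\}$ has dimension at least $D/40$.

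The space $L'=\{f\in R\mid(1-g)f\in L\}$ is defined over $K$ and contains $xA$. Since $g\ne1$, the element $1-g$ has a nonzero term of degree at most $k$. So everything annihilated by $1-g$ vanishes in $R^{(d-k)}$, and the image of $L'$ in $R^{(d-k)}$ has dimension at most $\dim L$. Lemma~\ref{lem:one} with $e=d-k$ gives $\dim L\ge\gamma n^{d-2k}D/40$, which is false for small $c$.
\end{proof}

\subsection{Almost additive maps of sets}
The following lemma is a stability statement for homomorphisms of Boolean algebras, compare \cite{Farah}. We prove it by the linearity test and self-correction of Blum, Luby and Rubinfeld \cite{BLR}, with the Fourier analysis of \cite{BCHKS}.

\begin{lemma}\label{lem:sets}
Let $I,J$ be finite sets, let $\delta\ge0$, and let $\Phi$ be an inclusion preserving map from subsets of $J$ to subsets of $I$. Suppose that $\bigl||\Phi(S)|-|S|\bigr|\le\delta$ for all $S$, and that $|\Phi(S)\cap\Phi(S')|\le\delta$ for all disjoint $S,S'$. Then there are $J_1\subseteq J$ and an injection $\pi\colon J_1\to I$ such that
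\[
|J\setminus J_1|=\Oh(\delta)\qquad\text{and}\qquad|\Phi(S)\sd\pi(S)|=\Oh(\delta)\quad\text{for all }S\subseteq J_1.
\]
The implied constants are absolute.
\end{lemma}

\begin{proof}
Write $A\approx B$ if $|A\sd B|=\Oh(\delta)$. For disjoint $S,S'$, monotonicity and the two bounds give $\Phi(S\cup S')\approx\Phi(S)\sd\Phi(S')$. Applying this to the sets $S\setminus S'$, $S'\setminus S$ and $S\cap S'$, we obtain for all $S,S'$
\begin{equation}\label{eq:additive}
\Phi(S\sd S')\approx\Phi(S)\sd\Phi(S').
\end{equation}
For $i\in\Phi(J)$, let $\chi_i(S)$ be $-1$ if $i\in\Phi(S)$ and $1$ otherwise. With $S,S'$ independent and uniformly random, put
\[
p_i=\Pr[\chi_i(S\sd S')\ne\chi_i(S)\chi_i(S')]+\Pr[\chi_i(S)=\chi_i(J\setminus S)].
\]
By \eqref{eq:additive}, $\sum p_i=\Oh(\delta)$. So $I_1=\{i\mid p_i<1/4\}$ satisfies $I_1\approx\Phi(J)$.

Let $i\in I_1$ and $\hat\chi_i(T)=\E[\chi_i(S)(-1)^{|S\cap T|}]$. Then $\sum_T\hat\chi_i(T)^2=1$ and
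\[
\sum_T\hat\chi_i(T)^3=\E[\chi_i(S)\chi_i(S')\chi_i(S\sd S')]\ge1-2p_i.
\]
Thus $\hat\chi_i(T)\ge1-2p_i>1/2$ for some $T$. This $T$ is not empty, as $|\hat\chi_i(\emptyset)|\le p_i$. A monotone $\pm1$-valued function of two bits has correlation at most $1/2$ in absolute value with their parity. Conditioning on the other bits, this excludes $|T|\ge2$. So $T=\{\varphi(i)\}$ for some $\varphi(i)\in J$, and the conditions $i\in\Phi(S)$ and $\varphi(i)\in S$ differ with probability at most $p_i$.

It follows that $\E|\Phi(S')\sd\varphi^{-1}(S')|=\Oh(\delta)$. For fixed $S$, the set $S\sd S'$ is uniform as well. Averaging \eqref{eq:additive} over $S'$ therefore gives $\Phi(S)\approx\varphi^{-1}(S)$ for \emph{every} $S$. For $J_1=\varphi(I_1)$ this shows $|J_1|=|I_1|+\Oh(\delta)=|J|+\Oh(\delta)$. Any right inverse $\pi\colon J_1\to I_1$ of $\varphi$ misses only $\Oh(\delta)$ elements of $I_1$, and has the required property.
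\end{proof}

\section{Moment Identifiability under Misspecification}

Fix $0<\varepsilon<1$. In this section $m\le(1-\varepsilon)N/D$, and constants may also depend on $\varepsilon$. We call $x_1,\ldots,x_m\in\G(\Omega)$ \emph{generic} if $\td(x_1,\ldots,x_m)=mD$. In that case, for every $u\in U^m$ there is a $\C$-derivation with $\partial x_i=x_iu_i$ for all $i$. By Lemma~\ref{lem:nondef}, the sum
\[
W=x_1U+\ldots+x_mU
\]
is then direct.

\subsection{Sums of tangent vectors}

\begin{lemma}\label{lem:second}
There are $c,\gamma'>0$ with the following property. Let $x_1,\ldots,x_m$ be generic, let $S$ be a set of at most $cn^{d-2k}$ indices, and let $v_i\in U$, $i\in S$, be arbitrary nonconstant polynomials over $\Omega$. Then
\begin{equation}\label{eq:second}
\dim\Bigl(W+\sum_{i\in S}x_iv_iU\Bigr)\ge mD+\gamma'|S|D.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $v_i(0)=0$, and each $v_i$ matters only up to a scalar. So $(v_i)_{i\in S}$ ranges over a projective variety, and the set of $x\in\G^m$ for which \eqref{eq:second} holds for all $(v_i)$ is open. It suffices to find one complex point in this set.

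Split the variables into blocks $X^{(1)},X^{(2)},X^{(3)}$, where the first and third have $\lceil\delta n\rceil$ elements and $\delta>0$ is small in terms of $\varepsilon$ and $d$. Let $x_1,\ldots,x_m$ be general among the elements of $\G$ which are free of $X^{(3)}$. By Lemma~\ref{lem:nondef}, $\dim W=mD$. Put $e=d-k$ and $\kappa=\binom{2k}{k}$, and consider in $R^{(e)}$ the spaces
\[
T_0=\langle x_1,\ldots,x_m\rangle\subseteq T=T_0+\langle x_iv_i\mid i\in S\rangle.
\]
We claim that for all $(v_i)$,
\begin{equation}\label{eq:T}
\dim T\ge m+|S|/\kappa.
\end{equation}
This is again an open condition on $x$, so we may specialize further to check it. For $j\notin S$, choose $x_j$ in the variables $X^{(2)}$ and linearly independent in $R^{(e)}$. This is possible, because these elements span all polynomials of degree at most $e$ in $X^{(2)}$, a space of dimension $((1-2\delta)^e\binom dk+o(1))N/D\ge m$.

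Suppose first that $e>2k$. Apply Lemma~\ref{lem:nondef} to $|S|+1$ points in the variables $X^{(1)}$, which is permitted for small $c$, and divide by one of the points. We obtain $x_i$, $i\in S$, in these variables such that $U+\sum_{i\in S}x_iU$ is direct in $R^{(e)}$. Consider a linear relation among the generators of $T$. Its part $\sum_{i\in S}x_i(a_i+b_iv_i)$ has degree at most $k$ in $X^{(2)}$, and equals a polynomial in $X^{(2)}$ alone. So it lies in $U$, and the relation is trivial. Thus $\dim T=m+|S|$.

Now let $e=2k$. For $i\in S$ take $x_i=\exp(M_i)$, where the $M_i$ are distinct squarefree monomials of degree $k$ in $X^{(1)}$. There are enough of them, as $|S|\le cn^k$. In $R^{(2k)}$ we have $x_i=1+M_i+M_i^2/2$ and $x_iv_i=v_i+M_iv_i$. The span of these two elements has the leading monomials $M_i^2$ and $M_iM_i'$, for some monomial $M_i'\ne M_i$. This is clear if $\lm(v_i)\ne M_i$. Otherwise we scale so that $v_i=M_i+w$ with $w$ of lower order, and use
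\[
x_iv_i-2x_i=M_i(w-1)+w-2.
\]
No $M_iM_i'$ equals some $M_j^2$, since $M_i$ divides $M_j^2$ only for $i=j$. A monomial of degree at most $2k$ is divisible by at most $\kappa$ of the $M_i$. Finally, the $x_j$ with $j\notin S$ contribute $m-|S|$ leading monomials in $X^{(2)}$. This proves \eqref{eq:T}.

Return to general $x_1,\ldots,x_m$ free of $X^{(3)}$. Let $M\in\lm(T)\setminus\lm(T_0)$, and let $u$ be a monomial of degree $k$ in $X^{(3)}$. The space in \eqref{eq:second} contains $Tu$, so it has the leading monomial $Mu$. On the other hand, $W$ is multigraded with respect to $X^{(3)}$. Its components have degree at most $k$ in these variables, and the component belonging to $u$ is $T_0u$. Hence $Mu\notin\lm(W)$. By \eqref{eq:T}, there are at least $\frac{|S|}{\kappa\,d!}\binom{\lceil\delta n\rceil}{k}$ distinct monomials $Mu$, and \eqref{eq:second} follows.
\end{proof}

\begin{prop}\label{prop:sums}
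There are $c>0$ and $C_1\ge1$ with the following property. Let $x_1,\ldots,x_m$ be generic, let $v\in U^m$, and suppose that $\tau=\td(\sum_ix_iv_i)$ is at most $cn^{d-k}$. Then at most $C_1\tau/D$ of the $v_i$ are nonzero.
\end{prop}

\begin{proof}
Let $I$ be the set of $i$ for which $v_i$ is a nonconstant polynomial, and $I'$ the set of $i$ with $v_i\in\Omega^\times$. If $\partial x_i=x_iu_i$, then
\[
\partial\sum_ix_iv_i=\sum_ix_i(v_iu_i+\partial v_i).
\]
These vectors form a space of dimension $\tau$. Modulo $W$, they fill $\sum_{i\in I}x_iv_iU$. By Lemma~\ref{lem:second}, with its constant called $c'$, we get $\tau\ge\gamma'D\min(|I|,\lfloor c'n^{d-2k}\rfloor)$. For small $c$ this forces $|I|\le\tau/(\gamma'D)$.

Next take $u_i=0$ for $i\notin I'$. The derivative then lies in $W$. As this sum is direct, the derivative determines each $u_i$, $i\in I'$, up to its constant term. So $|I'|(D-1)\le\tau$.
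\end{proof}

\subsection{Comparing two sums of tangent spaces}
Given points $x_i$, $i\in I$, and $y_j$, $j\in J$, of $\G(\Omega)$ and a subspace $L\subseteq R$, we define for $S\subseteq J$
\begin{equation}\label{eq:B}
B(S)=\Bigl\{v\in U^I\ \Big|\ \sum_{i\in I}x_iv_i\in L+\sum_{j\in S}y_jU\Bigr\}.
\end{equation}

\begin{prop}\label{prop:compare}
For every $C_0\ge1$ there are $\eta\in(0,\frac12)$ and $c>0$ with the following property. Put $b=|J|$. Let $1\le b\le cn^{h-k}$ and $|I|\le C_0b$, and let $L$ be defined over $\C$ with $\dim L\le cn^h$. Suppose that
\[
\td(x_I)\ge|I|D-\eta D,\qquad\td(y_J)\ge(1-\eta)bD,\qquad\dim B(J)\ge(1-\eta)bD.
\]
Then some $x_i$ is proportional to some $y_j$.
\end{prop}

\begin{proof}
Truncation to degree $h+k$ preserves the hypotheses, so we assume that $k$ divides $d$ and $h=d-k$. We first choose $\eta$ small, then $c$ small in terms of $\eta$, then $n$ large. Implied constants depend only on $k,d,C_0$. Suppose that no $x_i$ is proportional to any $y_j$.

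\emph{Step 1: Independence.} Each $x_i$ has transcendence degree at least $(1-\eta)D$ over the field generated by the others. Put $E=\dim\F_{2k}$. Add the spaces $x_iU$, respectively $x_i\F_{2k}$, to $L$ one at a time. The partial sums have dimension $\Oh(c)n^{d-k}$, respectively $\Oh(c)n^d$. Lemma~\ref{lem:one} with $j=1$ and $j=2$ therefore shows that the map $(f_i)\mapsto\sum x_if_i$ to $R/L$
\begin{equation}\label{eq:indep}
\text{is injective on }U^I\text{, and has a kernel of dimension at most }\eta bE\text{ on }\F_{2k}^I.
\end{equation}

\emph{Step 2: Each $B(S)$ is nearly a sum of full blocks.} Fix $S\subseteq J$. Let $B_i\subseteq U$ be the $i$-th projection of $B(S)$, and write $\dim B_i=\beta_iD$. Removing one $y_j$ lowers the dimension of \eqref{eq:B} by at most $D$. So
\begin{equation}\label{eq:lower}
D\sum_i\beta_i\ge\dim B(S)\ge(|S|-\eta b)D.
\end{equation}
Let $U_i$ be the space of all $x_i^{-1}\partial x_i$, for $\C$-derivations $\partial$ which kill the other points of $x_I$. It has codimension at most $\eta D$ in $U$. Applying such derivations to the relations in \eqref{eq:B} gives
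\[
x_iB_iU_i\subseteq L+\sum_{i'\in I}x_{i'}U+\sum_{j\in S}y_j\F_{\le2k}\qquad\text{for all }i\in I.
\]
Modulo $L$, the right side has dimension at most $(|S|+\eta b)E$. By \eqref{eq:macaulay} and $D^2=\Oh(E)$, the subspace $(B_i\cap\F_k)(U_i\cap\F_k)$ of $\F_{2k}$ has dimension at least $(2\beta_i-\beta_i^2-\Oh(\eta))E$. With \eqref{eq:indep} we conclude that
\[
\sum_i(2\beta_i-\beta_i^2)\le|S|+\Oh(\eta b).
\]
Comparing with \eqref{eq:lower} yields $\sum\beta_i=|S|+\Oh(\eta b)$ and $\sum\beta_i(1-\beta_i)=\Oh(\eta b)$.

Let $\Phi(S)=\{i\mid\beta_i>1/2\}$. The map $\Phi$ preserves inclusions. Since $\min(\beta,1-\beta)\le2\beta(1-\beta)$, we have $|\Phi(S)|=|S|+\Oh(\eta b)$ and $\sum_{i\notin\Phi(S)}\beta_i=\Oh(\eta b)$. By \eqref{eq:lower},
\begin{equation}\label{eq:block}
B(S)\cap U^{\Phi(S)}\text{ has codimension }\Oh(\eta b)D\text{ in }U^{\Phi(S)}.
\end{equation}

\emph{Step 3: Pairing.} Let $V_S$ be the image of $\sum_{j\in S}y_jU$ in $R/L$. By \eqref{eq:indep}, $\dim V_J\ge(1-\eta)bD$. For disjoint $S,S'$ it follows that $\dim V_{S\cup S'}\ge(|S|+|S'|-\eta b)D$, and hence
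\[
\dim\bigl(B(S)\cap B(S')\bigr)\le\dim(V_S\cap V_{S'})\le\eta bD.
\]
By \eqref{eq:block}, this gives $|\Phi(S)\cap\Phi(S')|=\Oh(\eta b)$. Lemma~\ref{lem:sets} now provides $J_1\subseteq J$ with $|J_1|\ge b-\Oh(\eta b)$ and an injection $\pi\colon J_1\to I$. For $S\subseteq J_1$, statement \eqref{eq:block} also holds with $\pi(S)$ in place of $\Phi(S)$. Therefore
\begin{equation}\label{eq:upper}
\dim\Bigl(L+\sum_{j\in S}(x_{\pi(j)}U+y_jU)\Bigr)\le\dim L+|S|D+\Oh(\eta b)D.
\end{equation}

\emph{Step 4: The contradiction.} We build $S\subseteq J_1$ one element at a time. Suppose that $r<b/10$ indices $j$ have been chosen, and let $K$ be generated by the corresponding points $x_{\pi(j)}$ and $y_j$. Then $K$ has transcendence degree at most $2rD$, so
\[
\td(x_I/K)\ge(|I|-\eta-2r)D,\qquad\td(y_J/K)\ge(b-\eta b-2r)D.
\]
Thus at most $8r+4\eta b<|J_1|$ of the points $x_i$ and $y_j$ have transcendence degree less than $D/2$ over $K$. Choose $j\in J_1$ such that neither $x_{\pi(j)}$ nor $y_j$ is among them. This index is new. The space in \eqref{eq:upper} built so far is defined over $K$ and has dimension $\Oh(c)n^{d-k}$. By Lemma~\ref{lem:two}, adding $j$ raises its dimension by at least $1.9D$.

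We end with $|S|\ge b/10$, and \eqref{eq:upper} gives $0.09\,b\le\Oh(\eta b)$. This is false for small $\eta$.
\end{proof}

\subsection{The main theorem}
Let $x_1,\ldots,x_m$ be pairwise non-proportional points of $\G$, and likewise $y_1,\ldots,y_{m'}$, where $m'\le m$. Call the index $i$ \emph{lost} if $x_i\notin\{y_1,\ldots,y_{m'}\}$. Let $I_*$ be the set of lost indices, and $J_*$ the set of $j$ such that $y_j$ is proportional to no $x_i$. Since $m'\le m$, we have $|J_*|\le|I_*|$. Collecting proportional terms gives
\begin{equation}\label{eq:collect}
\sum_{i=1}^mx_i-\sum_{j=1}^{m'}y_j=\sum_{i\in I_*}a_ix_i-\sum_{j\in J_*}y_j
\end{equation}
with nonzero scalars $a_i$.

\begin{prop}\label{prop:generic}
There are $c,C_2>0$ with the following property. Let $x_1,\ldots,x_m$ be generic, let $y_1,\ldots,y_{m'}\in\G(\Omega)$ be as above, and put $\omega=\sum x_i-\sum y_j$. If $\tau=\td(\omega)\le cn^h$, then $|I_*|\le C_2\tau/D$.
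\end{prop}

\begin{proof}
Take $\eta$ from Proposition~\ref{prop:compare} for $C_0=2C_1$. Suppose that $|J_*|>\tau/(\eta D)$, and choose $J\subseteq J_*$ with $b=\lfloor\tau/(\eta D)\rfloor+1$ elements. Since $bD\le\tau/\eta+D$, the size restrictions in Propositions~\ref{prop:sums} and~\ref{prop:compare} will hold if $c$ is small.

The derivatives of $\sum x_i$ fill $W$, so $\td(\sum x_i)=mD$. It follows that
\[
\td(y_J)\ge mD-\tau-(m'-b)D\ge(1-\eta)bD.
\]
Moreover, $W$ lies in the sum of $\sum_{j\le m'}y_jU$ and the $\tau$-dimensional space of derivatives of $\omega$. Form $B(J)$ with $L=0$ and all $m$ points $x_i$. The same count gives $\dim B(J)\ge(1-\eta)bD$.

For $v\in B(J)$ we have $\sum x_iv_i=\sum_{j\in J}y_jw_j$ with $w_j\in U$. The right side has transcendence degree at most $2bD$. By Proposition~\ref{prop:sums}, at most $2C_1b$ of the $v_i$ are nonzero. Applying this to a general $v\in B(J)$, we find $B(J)\subseteq U^I$ for a set $I$ with $|I|\le2C_1b$. Now Proposition~\ref{prop:compare} contradicts $J\subseteq J_*$.

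Thus $|J_*|\le\tau/(\eta D)$. By \eqref{eq:collect}, the sum $\sum_{i\in I_*}a_ix_i$ has transcendence degree at most $\tau+\tau/\eta$. Another application of Proposition~\ref{prop:sums} bounds $|I_*|$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\ge1$, $d\ge3k$ and $0<\varepsilon<1$. There are $c,C>0$ such that the following holds for all large $n$ and all $m\le(1-\varepsilon)N/D$. Let $Z\subseteq R$ be an algebraic set of dimension at most $s$ and $L\subseteq R$ a linear subspace, with
\[
s+\dim L\le cn^h.
\]
Then there is a closed set $\mathcal B\subseteq\G^m$ of codimension greater than $cD$ with the following property. If $x\in\G^m\setminus\mathcal B$, if $y_1,\ldots,y_{m'}\in\G$ are pairwise non-proportional with $m'\le m$, and if
\[
\sum_{i=1}^mx_i-\sum_{j=1}^{m'}y_j\in Z+L,
\]
then all but at most $Cs/D$ of the $x_i$ occur among the $y_j$.
\end{theorem}

\begin{proof}
By Chevalley's theorem, the set of $x$ for which the conclusion fails is constructible. Let $\mathcal B$ be its closure, and suppose that $\mathcal B$ has a component of codimension $\sigma\le cD$. Let $\Omega$ be the algebraic closure of its function field, and $x\in\G(\Omega)^m$ its generic point. Then $\td(x)=mD-\sigma$, so the $x_i$ are pairwise non-proportional. The failure is witnessed over $\Omega$: there are $y_j$, a point $\zeta$ of $Z$ and a point $l$ of $L$ with $\sum x_i-\sum y_j=\zeta+l$ and $|I_*|>Cs/D$.

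We first show that $I_*$ is small. At most $\sigma$ of the $x_i$ have transcendence degree less than $D$ over their predecessors, and the remaining ones form a generic tuple. Move the former to the right side of the equation, together with equally many $y_j$, or all of them if there are fewer. The right side then has transcendence degree at most $s+\dim L+2\sigma D$. This is $\Oh(c)n^h$, as $h\ge2k$. By Proposition~\ref{prop:generic},
\[
|I_*|\le\sigma+\Oh(c)n^h/D=\Oh(c)n^{h-k}.
\]

Now put $I=I_*$ and $J=J_*$, and take $\eta$ from Proposition~\ref{prop:compare} for $C_0=2$. We choose $C=3/\eta$ and $c\le\eta/3$. Then $|I|\ge1$ and $s<\eta|I|D/3$. Since $\td(x_I)\ge|I|D-\sigma$, Lemma~\ref{lem:one} shows that $U^I\to R/L$ is injective, as in Step 1 above. Differentiating \eqref{eq:collect} gives
\[
\sum_{i\in I}x_i(a_iu_i+\partial a_i)\in\sum_{j\in J}\partial y_j+\partial\zeta+L,\qquad\text{where }\partial x_i=x_iu_i.
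\]
Ignoring constant terms, we see that the tuples $(a_iu_i+\partial a_i)_{i\in I}$ fill a space of dimension at least $|I|(D-1)-\sigma$. The vectors $\partial\zeta$ fill a space of dimension at most $s$. So both $\td(y_J)$ and $\dim B(J)$ are at least
\[
|I|(D-1)-\sigma-s\ge(1-\eta)|I|D.
\]
In particular $(1-\eta)|I|\le|J|\le|I|$. For small $c$, all hypotheses of Proposition~\ref{prop:compare} hold, and its conclusion contradicts the definition of $J_*$.
\end{proof}

For $k=2$ we obtain the answer to Question~\ref{q:main}. Mixtures are written with distinct components and positive weights.

\begin{theorem}\label{thm:gauss}
Let $d\ge6$ be even and $0<\varepsilon<1$. There are $c,C>0$ such that for all large $n$ and all
\[
m\le(1-\varepsilon)\binom{n+d}{d}\Big/\binom{n+2}{2},\qquad 0\le t\le cn^{d-4},
\]
the following holds for every mixture $P=\sum_{i=1}^m\lambda_i\mathcal N(\mu_i,\Sigma_i)$ on $\R^n$ whose parameters lie outside a fixed algebraic set of codimension at least $cn^2$.

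Let $Q$ be any mixture of at most $t$ Gaussians and let $0\le\alpha<1$, with $\alpha=0$ if $t=0$. Let $P'$ be any mixture of at most $m+t$ Gaussians. Suppose that the moments of degree at most $d$ of $P'$ and of $(1-\alpha)P+\alpha Q$ agree, with at most $cn^{d-2}$ exceptions. Then, for at least $m-Ct$ indices $i$, the Gaussian $\mathcal N(\mu_i,\Sigma_i)$ is a component of $P'$ with weight $(1-\alpha)\lambda_i$.
\end{theorem}

\begin{proof}
Let $Z$ be the closure of the set of sums of at most $2t$ elements of $\G$, so that $\dim Z\le2tD$. Let $L$ run through the finitely many subspaces spanned by at most $cn^{d-2}$ monomials. For small $c$, Theorem~\ref{thm:main} applies to each of them, and we exclude the union of the sets $\mathcal B$. Restricting to real parameters with $\sum\lambda_i=1$ lowers the codimension by at most one.

Put $x_i=\lambda_i\mathcal M(\mathcal N(\mu_i,\Sigma_i))$. As the $y_j$ take $m$ of the summands of $\mathcal M(P')/(1-\alpha)$, or all of them if there are fewer. The remaining summands and $-\alpha\mathcal M(Q)/(1-\alpha)$ add up to a point of $Z$. So $\sum x_i-\sum y_j\in Z+L$ for one of the spaces $L$, and Theorem~\ref{thm:main} gives the claim.
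\end{proof}

\begin{cor}\label{cor:waring}
Let $d\ge3$ and $0<\varepsilon<1$. There are $c,C>0$ such that the following holds for large $n$, for $m\le(1-\varepsilon)\binom{n+d}{d}/(n+1)$ and for $t\le cn^{d-2}$. If $\ell_1,\ldots,\ell_m$ are general linear forms in $n+1$ variables, then every expression of $\sum\ell_i^d$ as a sum of at most $m+t$ pairwise non-proportional $d$-th powers of linear forms contains at least $m-Ct$ of the $\ell_i^d$.
\end{cor}

\begin{proof}
Let $k=1$. Under the identification in the proof of Lemma~\ref{lem:nondef}, $\G$ consists of the $d$-th powers of linear forms with nonzero coefficient of $X_0$. Apply Theorem~\ref{thm:main} with $L=0$ and with $Z$ the closure of the sums of at most $t$ powers. Given $(\ell_i^d)\in\G^m\setminus\mathcal B$ and a second expression, a general change of coordinates keeps the first tuple in $\G^m\setminus\mathcal B$ and moves all terms of the second into $\G$.
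\end{proof}

\section{Non-identifiability beyond the threshold}\label{sec:sharp}

The bound on $m$ is asymptotically the parameter count. We now show that the other bounds have the right order when $k$ divides $d$.

Given any $x_1,\ldots,x_m\in\G$, put $y_i=x_i\exp(\theta X_1^k)$. For all but finitely many $\theta$, no $y_j$ is proportional to any $x_i$. Yet
\begin{equation}\label{eq:shift}
\sum_ix_i-\sum_iy_i\in X_1^kR,\qquad\dim X_1^kR=\binom{n+d-k}{d-k}.
\end{equation}
So Theorem~\ref{thm:main} fails for a space $L$ of dimension $\Oh(n^{d-k})$. For Gaussians, this operation changes the variance of the first coordinate in every component, and it alters only $\Oh(n^{d-2})$ moments. A few additional components can compensate for it.

\begin{prop}\label{prop:sharp}
There is $t=\Oh(n^{d-2k})$ with the following properties.
\begin{enumerate}
\item Every sum of $m$ elements $x_i\in\G$ is also a sum of at most $m+t$ elements of $\G$, none of which is proportional to any $x_i$.
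\item Let $k=2$. For every Gaussian mixture $P$ of rank $m$ there are $\alpha<1$, a mixture $Q$ of rank at most $t$ and a mixture $P'$ of rank at most $m+t$, such that $\mathcal M(P')=\mathcal M((1-\alpha)P+\alpha Q)$ and $P'$ has no component in common with $P$.
\end{enumerate}
\end{prop}

\begin{proof}
Write the difference \eqref{eq:shift} as $X_1^kf$ with $f\in R^{(d-k)}$. Let $r=\lceil\binom{n+d-k}{d-k}/D\rceil+D$, which is $\Oh(n^{d-2k})$. By Lemma~\ref{lem:nondef}(2), the summation map $\G^r\to R^{(d-k)}$ is a submersion at general points. So the image of any nonempty Euclidean open set contains a ball. Every vector is a multiple of a difference of two points of that ball. Hence $f$ is a linear combination of $2r$ elements $z\in\G$ from any prescribed nonempty open set.

The function $a\mapsto z\exp(aX_1^k)$ is a polynomial of degree at most $d/k$, with derivative $X_1^kz$ at $a=0$. So $X_1^kz$ is a real linear combination of its values at $a=0,\ldots,\lfloor d/k\rfloor$. This writes $X_1^kf$ as a sum of at most $t=2r(\lfloor d/k\rfloor+1)$ elements of $\G$. A suitable choice of the open set makes them non-proportional to the $x_i$, which proves (1).

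For (2), take $\theta>0$, so that $\sum y_i=\mathcal M(P_\theta)$ for a mixture $P_\theta$. The argument above works over $\R$. As the open set we take the positive multiples of Gaussians whose first coordinate has larger variance than in every component of $P$. Separating positive and negative coefficients gives
\[
\mathcal M(P)+w\mathcal M(Q)=\mathcal M(P_\theta)+w\mathcal M(Q')
\]
with mixtures $Q,Q'$ of rank at most $t$. The two masses $w>0$ agree, as the constant terms show. Now divide by $1+w$.
\end{proof}

\begin{remark}
A loss proportional to $t$ cannot be avoided. The finite difference of order $\lfloor d/k\rfloor+1$ of $a\mapsto x\exp(aX_1^k)$ vanishes, so any single component $x$ can be traded for a bounded number of surplus and contaminating ones. The codimension of $\mathcal B$ has the right order as well. The tuples in which $x_1$ and $x_2$ are proportional have codimension $D-1$, and for them the first two weights are not determined.
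\end{remark}

\section{Conclusions}

\subsection{Outlook: Odd degrees}
For Gaussians and odd $d\ge7$, Theorem~\ref{thm:main} gives the conclusion of Theorem~\ref{thm:gauss} for the same range of $m$, but only for $t\le cn^{d-5}$ and $cn^{d-3}$ wrong moments. This is a factor $n$ below the examples of Section~\ref{sec:sharp}. The loss arises because Lemmas~\ref{lem:one} and~\ref{lem:two} vary only the covariances. Degree $5$ is not covered. Our results are asymptotic in $n$, and they do not decide the last ranks below the parameter count, which are the subject of a conjecture in \cite{B23}.

\subsection{Outlook: Positivity and noise}
The construction in Proposition~\ref{prop:sharp} needs either contamination or weights of both signs. If an uncontaminated mixture is overfitted with positive weights, then Theorem~\ref{thm:gauss} applies, but the threshold could be larger than $n^{d-4}$. It would also be useful to have a quantitative version of the theorem, in which the uncorrupted moments agree only approximately.

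\end{document}
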